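\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Imaging of spinor gases with a logarithmic number of scattered photons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Polarized light can image the spin and nematic order of a condensate. With probe polarizations fixed in advance, the number of spontaneously scattered photons grows as $1/\eps$, where $\eps$ is the infidelity of the reconstructed spinor. We show that feedback which keeps the atoms nearly dark makes this cost logarithmic. On an isolated $F=1\to F_e=0$ line, a column of optical depth $d$ is measured by scattering $(4/d)[r\ln(1/\eps)+O(1)]$ photons, where $r$ is the number of unknown complex parameters. This holds down to the projection noise, with quantum back-action and atom loss included. The coefficient is optimal for heterodyne detection at finite atom number and, within the dielectric description, for every quantum receiver. The logarithmic law extends to any spin.
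\end{abstract}

\maketitle

\section{Introduction}

The textures of a spinor Bose-Einstein condensate, and their evolution, are best studied by taking many pictures of one cloud~\cite{review}. Carusotto and Mueller~\cite{CM} showed how to do this with polarized light. The dielectric tensor of a spin-1 gas is linear in the density, the spin density and the nematicity, so optical activity and birefringence give maps of the two kinds of spin order. Magnetization imaging of this type was realized in Ref.~\cite{Higbie}.

Such images are only approximately non-destructive, since each photon scattered out of the beam ejects an atom from the condensate. Hope and Close~\cite{HC} proved that, for single-pass laser light and any level scheme, the signal-to-noise ratio of a density measurement grows at best as the square root of the number of scattered photons. Dispersive spin imaging and partial-transfer absorption imaging have the same scaling~\cite{Marti}. The back-action of dispersive probes is well understood~\cite{Steinke,Ilo}, and sequences of weak measurements can approach the optimal estimate of a spin state~\cite{Shojaee}. Even so, measuring the spinor of $N$ atoms dispersively to infidelity $\eps$ costs of order $1/(d\eps)$ photons, where $d$ is the resonant optical depth. At the projection noise, $\eps\sim1/N$, this is $N/d$.

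Here we show that the true cost is exponentially smaller. Near an isolated line, each spinor has a polarization which it does not scatter. We steer the probe towards this polarization, using the light that has already been transmitted. The cost is then $(4r/d)\ln(1/\eps)$ to leading order, with $r=2$ for a general spin-1 order parameter. A measurement at the projection noise thus scatters of order $(\ln N)/d$ photons, which can be less than one per pixel. We derive this from the many-body master equation, and we prove matching lower bounds. There is no conflict with Ref.~\cite{HC}, because we measure the orientation of the order parameter and not the density.

The underlying idea of re-centering a measurement on its running estimate comes from other fields. It gives the exponential convergence of the Schalkwijk-Kailath feedback code~\cite{SK}, whose gain schedule we adapt, and the photon economy of MINFLUX microscopy~\cite{Minflux}. The closest quantum results concern projective tests on fresh copies of a pure state. There the number of disturbed copies grows polylogarithmically or logarithmically~\cite{LTT,LT,Senge}, and a logarithmic lower bound is known up to a constant factor~\cite{LTT}. In our problem the same atoms are probed throughout, collectively and through a lossy optical channel. The factor $1/d$, the control of the many-body back-action and the sharp coefficient are, to our knowledge, new.

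\section{The coupling of light to a nearly dark gas}

\subsection{The dielectric description}

We consider one pixel of the image: a column of $N$ condensed atoms which share an unknown spinor $\theta$, a unit vector in $\mathbb{C}^{r+1}$. In general $r=2$. If the $m=0$ sublevel along the beam is known to be empty, as in the $\pi$ disclination of Ref.~\cite{CM}, then $r=1$. The spin and the nematicity per atom are linear in $\theta\theta^\dagger$, so we judge an estimate $u$ by its mean infidelity $\E(1-|u^\dagger\theta|^2)$.

For an $F_e=0$ line, the susceptibility in Cartesian components is proportional to $\theta_j^*\theta_k$~\cite{CM}. Light of polarization $b^*$ therefore couples only to the amplitude $b^\dagger\theta$. We call $b$ the bright state. States orthogonal to it are dark.

Let $d$ be the resonant optical depth of $N$ bright atoms, $\Gamma$ the linewidth and $\Delta$ the detuning, and put $w=d/[2(1-2i\Delta/\Gamma)]$. For a thin column, $|w|\ll1$, a laser pulse of $n_p$ photons emerges as a coherent state. Its amplitude, written as a row vector, has changed by
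\begin{equation}\label{s}
s=z\,b^\dagger\theta\theta^\dagger\Pi,\qquad z=-w\sqrt{n_p},
\end{equation}
where $\Pi$ projects on the transverse plane. The mean number of photons scattered out of the beam is $2n_p|b^\dagger\theta|^2\,\mathrm{Re}\,w$. Since $\mathrm{Re}\,w=2|w|^2/d$, this equals
\begin{equation}\label{cost}
|z|^2|b^\dagger\theta|^2/C,\qquad C=d/4 .
\end{equation}
We write $\bar k$ for the mean total number of such photons in a measurement.

For $r=1$, Eq.~\eqref{s} holds at any thickness, with $z=-(1-e^{-w})\sqrt{n_p}$. The scattering is then at least \eqref{cost}, because for $w=w'+iw''$
\[
\frac{|1-e^{-w}|^2}{1-|e^{-w}|^2}=\frac{\cosh w'-\cos w''}{\sinh w'}\le\frac{w'}{2}+\frac{w''^2}{2w'}=C .
\]

For $r=1$ only the polarization has to be changed, and all pixels can be treated at once. For $r=2$ we allow control pulses (spin rotations and quadratic Zeeman shifts), applied before a probe pulse and undone after it. They let $\Pi$ be any plane in $\mathbb{C}^3$, and we take them to cause no scattering. If they act on the whole cloud, the pixels are visited in turn.

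\subsection{Back-action and atom loss}

Equation~\eqref{s} treats $\theta$ as frozen, which is not adequate at the projection noise. For $F_e=0$ the effective Hamiltonian of Ref.~\cite{CM} is proportional to $(\hat\psi^\dagger\cdot\hat E^\dagger)(\hat E\cdot\hat\psi)$. We replace one electric field by the probe amplitude and eliminate the scattered light in the usual Markov approximation~\cite{HSP}.

Let $a_v$ destroy a condensate atom with spinor $v$, and let $(u,b)$ be an orthonormal basis of the transverse plane. Forward scattering leaves the atom in the condensate, in $u$ or $b$ according to the polarization of the photon. Scattering in other directions removes it. Hence
\begin{equation}\label{master}
\dot\varrho=\D[a_u^\dagger a_b]\varrho+\D[a_b^\dagger a_b]\varrho+\frac{N}{C}\,\D[a_b]\varrho ,
\end{equation}
where $\D[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$. The first two jump operators are the fields radiated into the two forward polarizations. Time is measured by the exposure, $|z|^2=N^2t$, and the rates are fixed by Eqs.~\eqref{s} and \eqref{cost}. The light shift of $b$ is cancelled by sharing the probe between detunings $\pm\Delta$.

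Equation~\eqref{master} is our model. It assumes a thin column, one forward spatial mode per pixel, and a measurement faster than atomic motion and spin dynamics. We also assume ideal detectors. The dielectric description is its limit $N\to\infty$ at fixed $C$ and $|z|$. Neighboring lines are discussed in the Appendix.

\section{The imaging method}\label{method}

\subsection{Tracking the dark state}

The observer keeps an orthonormal frame $(u,b_1,\dots,b_r)$, in which $u$ is the current estimate. The initial frame is uniformly random. The states $b_i$ are probed in rapid alternation, each in the plane $(u,b_i)$, so that the generators \eqref{master} add.

Behind a crossed polarizer, heterodyne detection gives the records
\begin{equation}
dY_i=\av{S_i}\,dt+dW_i,\qquad S_i=a_u^\dagger a_{b_i},
\end{equation}
where the $dW_i$ are independent complex white noises with $\E|dW_i|^2=dt$. The frame is then rotated by $\exp[g\sum_i(dY_i\,b_iu^\dagger-\mathrm{H.c.})]$. The gain follows the fixed schedule
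\begin{equation}\label{gain}
\dot g=-\nu g(g+1),\qquad g(0)=\nu=\lceil N-N^{3/4}\rceil ,
\end{equation}
and we stop at a value $g_f\ge1$.

Below, $c$ denotes positive constants that depend only on $r$ and may change from line to line. Our main result is the following. Let $C\ge1$ and $c/N\le\eps\le1$. Then $g_f$ can be chosen so that, for every $\theta$, the mean infidelity is at most $\eps$ and
\begin{equation}\label{main}
\bar k\le\frac{r\ln(1/\eps)+c}{C},\qquad Q\le\frac{c}{N\eps}.
\end{equation}
Here $Q$ is the mean number of surviving atoms that are no longer in the state $\theta$.

The range of $\eps$ is the largest possible up to the constant, since the best measurement on $N$ atoms has infidelity $r/(N+r+1)$~\cite{MP}. We may take $N\ge16$, so that $\nu\ge N/2$.

\subsection{The number of bright atoms}

In the moving frame, the feedback acts on the atoms through $\exp[g\sum_i(dY_i^*S_i-dY_iS_i^\dagger)]$. We average over the record as in Markovian feedback theory~\cite{WM}. The correlation between the record and the atoms contributes, for each $i$,
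\[
g[S_i,\varrho S_i^\dagger]-g[S_i^\dagger,S_i\varrho]=2g\,\D[S_i]\varrho ,
\]
and the noise contributes $g^2(\D[S_i]+\D[S_i^\dagger])\varrho$. The generator becomes
\begin{multline}\label{moving}
\sum_i\Big\{(1+g)^2\D[S_i]+g^2\D[S_i^\dagger]\\
+\D[a_{b_i}^\dagger a_{b_i}]+(N/C)\D[a_{b_i}]\Big\}.
\end{multline}

Let $n$ be the number of remaining atoms and $K$ the number outside $u$. Each term of \eqref{moving} changes $(n,K)$ by a definite amount, at a total rate that depends only on $(n,K)$. This pair is therefore exactly a classical Markov chain:
\begin{equation}\label{chain}
\begin{array}{ll}
K\to K-1: & (1+g)^2K(n-K+1),\\
K\to K+1: & g^2(n-K)(K+r),\\
(n,K)\to(n-1,K-1):\ \ & NK/C .
\end{array}
\end{equation}

In physical terms, for $K\ll N$ the mean of $K$ follows $rg$. The cost per unit time is proportional to $g$, and so is $-d\ln g/dt$. Each factor $e$ in precision therefore costs the same number of photons, $r/C$. To make this exact we must control the rare runs in which the estimate lingers far from $\theta$, and the loss of atoms.

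We use the factorial moments
\[
e_p=\frac{K(K-1)\cdots(K-p+1)}{n(n-1)\cdots(n-p+1)},\qquad e_0=1 .
\]
They obey $(n-K)e_p=(n-p)(e_p-e_{p+1})\ge0$. The first two lines of \eqref{chain} change $e_p$ at the mean rate
\begin{multline}\label{ep}
-(1+2g)p(n-K)e_p-(1+g)^2p\,e_p\\
+g^2p(p-1+r)(e_{p-1}-e_p),
\end{multline}
and the third line cannot increase $e_p$.

Let $m_p$ be the mean of $e_p$, counting as zero the runs in which $n$ has fallen below $\nu$. For $1\le p\le\nu$, Eq.~\eqref{ep} gives
\begin{multline}\label{mp}
\dot m_p\le-(1+2g)p(\nu-p)(m_p-m_{p+1})-(1+g)^2p\,m_p\\
+g^2p(p-1+r)(m_{p-1}-m_p),
\end{multline}
where the first term is absent for $p=\nu$. Initially $K$ is binomial with parameter $y=1-|u^\dagger\theta|^2$, and $y$ has density $ry^{r-1}$ on $[0,1]$. Thus $m_p(0)=r/(r+p)$.

The hierarchy can be closed with the single quantity
\[
M=\max_{2\le p\le\nu}\,(p-1)m_p .
\]
At a maximizing index we have $m_p-m_{p+1}\ge m_p/p$ if $p<\nu$. The first two terms of \eqref{mp} then sum to at most $-[\nu(1+2g)+g^2p]m_p$, and this is also true for $p=\nu$.

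If $p\ge3$, we also have $m_{p-1}-m_p\le m_p/(p-2)$. The last term of \eqref{mp}, together with $-g^2p\,m_p$, is then at most
\[
g^2\,\frac{p(r+1)}{p-2}\,m_p\le3(r+1)g^2m_p .
\]
If $p=2$, the last term is at most $2(r+1)g^2m_1$. Treating $p=1$ separately, with $m_2\le M$ and $m_0\le1$, we arrive at
\begin{align}
\dot m_1&\le-\nu(1+2g)(m_1-M)+rg^2,\label{m1}\\
\dot M&\le-\nu(1+2g)M+3(r+1)g^2(M+m_1).\label{M}
\end{align}
Here $\dot M$ is the right derivative.

Equation~\eqref{gain} makes $rg/\nu$ an exact solution of \eqref{m1} with equality when $M=0$. It also makes $g(g+1)$ decay at the rate $\nu(1+2g)$. We therefore put
\[
m_1=\frac{rg}{\nu}+\xi\,\frac{g(g+1)}{\nu^2},\qquad M=\mu\,\frac{g(g+1)}{\nu^2},
\]
and use $x=\ln(\nu/g)$ as the clock, with $\dot x=\nu(g+1)$. Then
\[
\frac{d\xi}{dx}\le2\mu,\qquad
\frac{d\mu}{dx}\le3(r+1)\big[e^{-x}(\mu+\max\{\xi,0\})+r\big],
\]
with $\xi(0)<0$ and $\mu(0)\le r$.

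The first inequality bounds $\xi$ by $2x$ times the running maximum of $\mu$. Since $(1+2x)e^{-x}$ is integrable, Gronwall's lemma applied to the second gives $\mu\le c(1+x)$. Hence $\xi\le c(1+x)^2$. As $g\ge1$, we conclude that
\begin{equation}\label{sol}
\begin{split}
m_1&\le re^{-x}+c(1+x)^2e^{-2x},\\
M&\le c(1+x)e^{-2x}.
\end{split}
\end{equation}

\subsection{The number of scattered photons}

Let $k'$ count the losses up to and including the one, if any, that takes $n$ below $\nu$. Put $x_f=\ln(\nu/g_f)\le\ln N$. Using $dt\le e^x dx/\nu^2$, we find
\begin{equation}\label{kprime}
\E k'\le\frac{N^2}{C}\int m_1\,dt\le\frac{N^2}{\nu^2}\,\frac{rx_f+c}{C}\le\frac{rx_f+c}{C}.
\end{equation}
In the last step we used $N/\nu=1+O(N^{-1/4})$.

The mean of $K^2$, again counting only runs with $n\ge\nu$, is at most
\[
N^2M+Nm_1\le cN^2(1+x)e^{-2x}.
\]
Now $k'$ is the time integral of its rate $NK/C$, plus a martingale of variance $\E k'$. By Minkowski's inequality,
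\[
(\E k'^2)^{1/2}\le\frac{c(1+x_f)^{3/2}}{C}+(\E k')^{1/2}\le\frac{c(\ln N)^{3/2}}{\sqrt C}.
\]
For $n$ to fall below $\nu$ we need $k'>N^{3/4}$. By Markov's inequality, this has probability
\begin{equation}\label{P}
P\le\frac{c(\ln N)^3}{CN^{3/2}}\le\frac{c}{CN}.
\end{equation}
These runs lose at most $N$ atoms and have $K\le N$. Including them, we obtain
\begin{equation}\label{kbar}
\bar k\le\frac{rx_f+c}{C},\qquad \bar K\equiv\E K\le c\,g .
\end{equation}

\subsection{The disturbance of the order parameter}\label{dist}

So far we have shown that the estimate ends close to the atoms. It remains to show that the atoms have stayed close to $\theta$. We return to the laboratory frame, where the feedback does not act on them. Let $q=1-\theta\theta^\dagger$, and let $\hat Q=\sum_l q_l$ be its sum over the atoms. Then $Q=\E\av{\hat Q}$ and $Q(0)=0$.

Each forward jump operator is a sum $L=\sum_lT_l$ of a one-atom matrix $T$ with $Tu=0$. It contributes to $d\av{\hat Q}/dt$ the amount
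\[
\mathrm{Re}\,\av{L^\dagger[\hat Q,L]}=\mathrm{Re}\sum_{j,l}\av{T_j^\dagger[q,T]_l}.
\]
In a symmetric $n$-atom state, $\av{q_l}=\av{\hat Q}/n$ and $\av{T_l^\dagger T_l}\le\|T\|^2\av K/n$. Put $Z=(\av{\hat Q}\av K)^{1/2}$. By the Cauchy-Schwarz inequality, each term with $j\ne l$ is at most $2\|T\|^2Z/n$. The terms with $j=l$ sum to at most $\|T\|^2(\av K+Z)$.

The loss terms contribute
\[
-\frac NC\,\mathrm{Re}\sum_l\av{[(1-uu^\dagger)q]_l}\le NZ .
\]
Averaging over $n$ and the record gives
\[
\dot Q\le c\big(N\sqrt{Q\bar K}+\bar K\big).
\]
We integrate this using $\bar K\le cg$ and $N\,dt\le2|dg|/g^2$:
\begin{equation}\label{Q}
\sqrt Q\le c\int N\sqrt{\bar K}\,dt+c\Big(\int\bar K\,dt\Big)^{1/2}\le\frac{c}{\sqrt{g_f}} .
\end{equation}
For the second integral we used $x_f/N\le1/g_f$.

Finally, the smallest eigenvalue of $(1-\theta\theta^\dagger)+(1-uu^\dagger)$ is $1-|u^\dagger\theta|$. Summing over the atoms gives $n(1-|u^\dagger\theta|^2)\le2(\hat Q+K)$. The mean infidelity is therefore at most
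\[
2(Q+\bar K)/\nu+P\le c\,g_f/N .
\]
We choose $g_f=N\eps/c$, with $c\ge2$. Then $x_f\le\ln(1/\eps)+c$, and Eqs.~\eqref{kbar} and \eqref{Q} give \eqref{main}.

The atom number need not be known precisely. The argument works for any integer $\nu$ between $N/2$ and $N-N^{3/4}$, at the price of the factor $N^2/\nu^2$ in \eqref{kprime}.

\subsection{Other lines and higher spins}\label{higher}

The logarithmic law holds for any ground-state spin $F\ge1$, on any isolated line to $F_e=F$ or $F-1$. We now have $r=2F$, and we assume control pulses for the whole multiplet.

With a $\sigma_+$ probe, the sublevel $m=F$ is dark, and we map $u$ onto it. Forward emission of $\sigma_-$ light raises $m$ by two. On both kinds of line it connects $b=|m=F-2\rangle$ to $u$ with a non-zero amplitude. With a suitable unit of time, its jump operator is $\sqrt r\,a_u^\dagger a_b+R$, where $R$ acts only among the states orthogonal to $u$.

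We feed back this record in the plane $(u,b)$ with gain $\sqrt r\,g$. We also re-draw the frame vectors orthogonal to $u$ at random, in rapid succession. The generator is then averaged over $U(r)$, with the following effects:
\begin{itemize}
\item The cross terms between $R$ and $a_u^\dagger a_b$, or their adjoints, are odd under $b_i\to-b_i$ and vanish.
\item The remaining terms in $R$, and forward $\sigma_+$ scattering, conserve $n$ and $K$.
\item The terms in $a_u^\dagger a_b$ and its adjoint become the first two terms of \eqref{moving}.
\item The loss rate becomes $NK/C'$, where $C'$ is $d$ times a constant set by the Clebsch-Gordan coefficients of the line.
\end{itemize}
We thus recover the chain \eqref{chain} with $C'$ in place of $C$. Section~\ref{dist} also applies, because the forward operators annihilate $u$ and the loss matrix is supported on the other states, with norm at most $rN/C'$. Hence \eqref{main} holds with $C'$ for $C'\ge1$. We do not claim that its coefficient is optimal for these lines.

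\section{The minimum number of scattered photons}

We return to the $F_e=0$ line and ask whether another strategy could do better. We take $\theta$ uniformly distributed and suppose that the mean infidelity is at most $\eps$. A bound for this average also bounds the worst case.

\subsection{Heterodyne detection at finite atom number}

Let the frames and intensities in \eqref{master} depend on the past record in any way, and let one or both forward polarizations be heterodyned. We shall show that
\begin{equation}\label{het}
\bar k\ge\frac{N}{N+1}\,\frac{r[\ln(1/\eps)-1]}{C}.
\end{equation}
This agrees with \eqref{main} up to $O(1/C)$ over the whole range of $\eps$.

The mutual information $I$ between $\theta$ and the record is at most the mean relative entropy between the record at given $\theta$ and pure noise. As for any Gaussian channel with feedback~\cite{KZZ}, this is $\E\int\sum_L|\av L|^2dt$. The sum runs over the forward operators, and the averages are conditioned on $\theta$ and the past record. Since
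\[
\sum_LL^\dagger L=a_b^\dagger(a_ua_u^\dagger+a_ba_b^\dagger)a_b\le(N+1)\,a_b^\dagger a_b ,
\]
we have $I\le(1+1/N)\,C\bar k$.

On the other hand, the Gibbs variational principle gives, for any $\beta>0$,
\[
I\ge-\beta\eps-\ln\int_0^1ry^{r-1}e^{-\beta y}dy\ge-\beta\eps+\ln\frac{\beta^r}{r!}.
\]
Taking $\beta=r/\eps$ gives $I\ge r[\ln(1/\eps)-1]$, and \eqref{het} follows.

\subsection{Arbitrary receivers}

That argument fails for photon counting, which can carry many bits per photon. Within the dielectric description we can nevertheless treat every receiver. We allow any finite sequence of laser pulses, with $z$, $b$ and $\Pi$ chosen from earlier results. The transmitted light may be stored and subjected to any joint quantum measurement. For $\eps\le1/e$ we shall prove that
\begin{equation}\label{all}
C\bar k\ge r\ln\frac1\eps-2r\ln\ln\frac1\eps-c .
\end{equation}
Since \eqref{main} is uniform in $N$, the coefficient $r/C$ is then the exact optimum in this description. The proof combines a complex form of the Bayesian Cram\'er-Rao inequality~\cite{YL,GL} with the log-determinant potential familiar from adaptive regression.

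We displace away the known incident amplitudes and keep all ancillas. After a history $h$ of classical results, the receiver holds the unnormalized vector
\[
\Phi=V_h\,|s_1\rangle\otimes|s_2\rangle\otimes\cdots ,
\]
where $|s_j\rangle$ are coherent states with amplitudes \eqref{s}, and $V_h$ does not depend on $\theta$. The likelihood is $p=\|\Phi\|^2$. Define
\[
P_h=\int p\,d\theta,\qquad\rho=\frac1{P_h}\int p\,\theta\theta^\dagger d\theta .
\]
By \eqref{cost}, the mean cost of the next pulse is at least $|z|^2b^\dagger\rho b/C$.

For $v\in\mathbb{C}^{r+1}$, put $v_\perp=v-\theta\theta^\dagger v$. Let $\partial_v$ and $\bar\partial_v$ be the derivatives along the variations $v_\perp\theta^\dagger$ and $\theta v_\perp^\dagger$ of $\theta\theta^\dagger$. From \eqref{s},
\begin{equation}\label{ds}
\begin{split}
\|\partial_vs\|&\le|z|\,(|b^\dagger v|+|v||b^\dagger\theta|),\\
\|\bar\partial_vs\|&\le|z|\,|v||b^\dagger\theta| .
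\end{split}
\end{equation}
The part of $\partial_v|s\rangle$ orthogonal to $|s\rangle$ has norm $\|\partial_vs\|$, and likewise for $\bar\partial_v$.

Let $\Phi_v$ and $\bar\Phi_v$ be obtained from $\Phi$ by Leibniz's rule for $\partial_v$ and $\bar\partial_v$, keeping only these orthogonal parts. The parallel parts cancel in $\partial_vp$, because $\av{s|s}=1$. Thus
\[
\partial_vp=\av{\Phi|\Phi_v}+\av{\bar\Phi_v|\Phi}.
\]
For $0<\eta\le1$ we define a positive matrix $\J$ by
\begin{equation}\label{J}
v^\dagger\J v=\frac{1+\eta}{P_h}\int\Big(\|\Phi_v\|^2+\frac{\|\bar\Phi_v\|^2}{\eta}\Big)d\theta .
\end{equation}
We also put $\lambda=(r+1)^2/\eta^2$ and $G=(\J+\lambda)^{-1}$.

We first show that $G$ bounds the remaining uncertainty from below. The operator $(b^\dagger\theta)\partial_v$ is the holomorphic vector field generated on projective space by the matrix $vb^\dagger$. A matrix $A$ acts on this space with Jacobian $|\det A|^2/\|A\theta\|^{2(r+1)}$. The field therefore has divergence $b^\dagger v-(r+1)b^\dagger\theta\theta^\dagger v$.

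Put $B=1-(r+1)\rho$. Integration by parts, followed by the Cauchy-Schwarz inequality, gives
\[
|b^\dagger Bv|^2=\Big|\frac1{P_h}\int(b^\dagger\theta)\,\partial_vp\,d\theta\Big|^2\le(b^\dagger\rho b)(v^\dagger\J v)
\]
for all $b$ and $v$. Choosing $v=GBb$ yields $\|G^{1/2}Bb\|^2\le b^\dagger\rho b$. Moreover $b=Bb+(r+1)\rho b$ and
\[
(r+1)^2\|G^{1/2}\rho b\|^2\le\eta^2\,b^\dagger\rho b .
\]
The triangle inequality then gives
\begin{equation}\label{unc}
G\le(1+\eta)^2\rho .
\end{equation}

Next we follow the mean of $\Lambda=\ln\det(1+\J/\lambda)$, which starts at zero. A measurement splits a history into several, and leaves the mean of $\J$ unchanged. By concavity it cannot raise the mean of $\Lambda$.

A new pulse adds to $\Phi_v$ and $\bar\Phi_v$ terms orthogonal to those already present. By \eqref{ds}, the increase of $\J$ obeys
\begin{equation}\label{dJ}
\delta\J\le|z|^2\Big[(1+\eta)^2\,bb^\dagger+\frac6\eta\,(b^\dagger\rho b)\,\mathbf{1}\Big].
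\end{equation}
Using \eqref{unc} and $\tr G\le\eta^2/(r+1)$, we find
\[
\delta\Lambda\le\tr(G\,\delta\J)\le\big[(1+\eta)^4+3\eta\big]\,|z|^2\,b^\dagger\rho b .
\]
The bracket is at most $(1+\eta)^7$. Summing over the pulses gives
\begin{equation}\label{upper}
\E\Lambda\le(1+\eta)^7\,C\bar k .
\end{equation}

At the end of the measurement, let $\eps_h$ be the mean infidelity given $h$. The $r$ smallest eigenvalues of $\rho$ sum to at most $\eps_h$. By \eqref{unc}, the $r$ smallest eigenvalues of $G$ have a product of at most $(4\eps_h/r)^r$. The remaining one is at most $1/\lambda$. Hence $\Lambda\ge r\ln[r/(4\lambda\eps_h)]$, and Jensen's inequality gives
\begin{equation}
(1+\eta)^7\,C\bar k\ge r\ln\frac{r\eta^2}{4(r+1)^2\eps}.
\end{equation}
The choice $\eta=1/\ln(1/\eps)$ proves \eqref{all}.

The same estimates show that feedback is necessary. If the pulses are fixed in advance, then $\E|b^\dagger\theta|^2=1/(r+1)$ for each of them. With $\eta=1$, Eq.~\eqref{dJ} gives
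\[
\E\,\tr\J\le c\sum|z|^2\le c\,C\bar k .
\]
Equation~\eqref{unc} gives $\eps_h\ge r/[4(\tr\J+\lambda)]$. By Jensen's inequality, for any receiver,
\begin{equation}\label{fixed}
C\bar k\ge\frac{1}{c\,\eps}-c .
\end{equation}
This applies in particular to the fixed-polarization schemes of Ref.~\cite{CM} on this line.

\section{Conclusions}

The damage done by imaging spin and nematic order need not grow as a power of the precision. Tracking the dark polarization replaces the cost $1/(d\eps)$ of Eq.~\eqref{fixed} by $(4r/d)\ln(1/\eps)$. At the projection noise the saving is of order $N/\ln N$, and only $O(1)$ of the surviving atoms leave the original spinor.

The method requires a locally pure order parameter, uniform along the line of sight, and an isolated line. Optimality at finite $N$ has been proved for heterodyne detection. For arbitrary receivers it has been proved with the atomic back-action neglected, and we have not removed this restriction. Squeezed light and multiple passes lie outside both lower bounds.

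\appendix

\section{Quantitative remarks on neighboring lines}

The estimates in this Appendix are orders of magnitude and are not used above.

A second line at a distance $\Delta_1$ makes the dark state scatter. The rate is a fraction $f\sim(\Delta/\Delta_1)^2$ of that of the bright state, times a ratio of line strengths. The total probing time is at most $1/(\nu g_f)$, so this adds about $r^2f/(C\eps)$ photons. The logarithmic law therefore holds for $\eps\gtrsim f$. For smaller $\eps$, the saving over \eqref{fixed} saturates at about $1/f$. A thin column needs $|\Delta|\gtrsim d\,\Gamma$.

In $^{87}$Rb the $F_e=0$ level is only $72$~MHz from its neighbor~\cite{Steck}, which leaves little room. For $r=1$, the $F_e=1$ line has the same rank-one coupling, with bright and dark polarizations exchanged~\cite{CM}. On the $D_1$ transition, $\Delta_1/2\pi\approx815$~MHz. Taking $d=10$ and $|\Delta|/2\pi=80$~MHz, the saving is of order ten.

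The full benefit needs atoms without hyperfine structure. In $^{52}$Cr, the lines from $^7S_3$ to $^7P_2$ and $^7P_3$ are of the type treated in Sec.~\ref{higher}, and they lie a few THz from their neighbors. A detuning of 1~GHz then gives $f\lesssim10^{-6}$, which is below $1/N$ for a typical pixel.

\end{document}
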